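\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Good Locally Testable Codes from Arbitrary Base Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that there are explicit binary locally testable codes of any rate below one, with constant distance and a constant number of queries.
It uses only Cayley expanders and base codes of good rate and distance.
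Neither robustly testable tensor codes nor lossless expanders are needed.
\end{abstract}

\section{Introduction}

In this paper a code is a linear subspace $C\leq \bF_2^n$.
We write $\wt(f)$ for the number of non-zero coordinates of a word $f$, and put $\dist(f,f')=\wt(f-f')/n$ and $\dist(f,C)=\min_{c\in C}\dist(f,c)$.
The rate of $C$ is $\rho(C)=\dim(C)/n$, and its normalized distance is $\delta(C)=\min_{0\neq c\in C}\wt(c)/n$.
A family of codes of growing length is good if neither quantity approaches zero.

\begin{dfn}
A $(q,\kappa)$-tester for $C$ is a randomized algorithm that reads at most $q$ bits of a word $f\in\bF_2^n$, never rejects a codeword, and rejects every $f$ with probability at least $\kappa\cdot\dist(f,C)$.
A family of codes is locally testable if all its members have $(q,\kappa)$-testers with the same $q\in\bN$ and $\kappa>0$.
\end{dfn}

The expander codes of Sipser and Spielman \cite{SS}, which build on Tanner's construction \cite{Tan}, are good codes cut out by short constraints.
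Short constraints do not by themselves give a tester \cite{BHR}, and it was long unknown whether a good code can be locally testable.
This question, the $c^3$-problem, was settled by Dinur, Evra, Livne, Lubotzky and Mozes \cite{DELLM1,DELLM2} and, independently, by Panteleev and Kalachev \cite{PK}.
Our purpose is to give a simpler proof of the main theorem of \cite{DELLM2}.

\begin{thm}\label{thm:intro}
For every $\rho<1$ there is an explicit good family of locally testable codes of rate at least $\rho$.
\end{thm}

The precise statement is Theorem \ref{thm:main}.
The one substantial result that we quote is the existence of explicit Cayley expanders of bounded degree.

Here is an outline.
Take a finite group $G$ with two expanding generating multisets $A$ and $B$, and two base codes $C_A\leq\bF_2^A$ and $C_B\leq \bF_2^B$.
A codeword is a matrix with $|B|$ rows.
Each row lies in the expander code defined by $C_A$ on the left Cayley graph of $A$, and each column lies in $C_B$.
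Moreover, the columns must again lie in $C_B$ after each row has been translated from the right by its own element of $B$.
Up to labelling, this is the code of \cite{DELLM1} on the four-partite left/right Cayley complex used in \cite{LH,LZ2}.
Sections \ref{sec:expanders} and \ref{sec:codes} contain the details.

What we change is the choice of parameters and the analysis.
We fix $A$ first, and then take $B$ with eigenvalue bound small compared with $|A|^{-2}$.
Given a word that violates few constraints, we run a greedy decoder that uses only $C_B$.
When it halts, we record at each vertex the fraction of rows that are still faulty there, \emph{truncated} at the level $\tau=\delta(C_B)/(2|A|^2)$.
A short count gives a pointwise inequality for the resulting function $\psi\geq0$:
\begin{equation}\label{eq:intro}
\psi\;\leq\;\frac{2}{\delta(C_A)}\,T_A\psi+\frac1\tau\,T_B\psi ,
\end{equation}
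where $T_A$ and $T_B$ are the averaging operators of the two Cayley graphs.
The count loses a factor of $|A|^2$, but thanks to the truncation the loss appears only in front of $T_B$, where we can afford it.
Both operators strongly contract functions of small support, so $\psi=0$ and the decoder has found a codeword.
This is carried out in Section \ref{sec:proofs}.

The earlier proofs known to us each need a further object, whose construction is a separate piece of work.
In \cite{DELLM1,DELLM2} (see also the exposition \cite{Gol}) it is a base code whose tensor square is agreement testable, with a parameter that beats the eigenvalue of the graph.
Good rate and distance do not guarantee a constant such parameter \cite{Val,GM}.
It is obtained from the theory of smooth codes, and is then propagated by a mixture of two random walks on the edges of the complex.
The proofs in \cite{PK,LZ1} establish related robustness properties for random base codes, and the recent construction \cite{Li} also goes through testability of the code around a vertex.
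Lin and Hsieh \cite{LH} do without base codes, as do Cohen, Leigh, Reiner, Ta-Shma and Tzalik \cite{CLRTT}, who recover their result.
That route needs lossless expanders with a free group action \cite{CRVW,Golo}, followed by an analysis of small cochains in the product complex.
Here there is no further object: Theorem \ref{thm:tester} assumes nothing about the base codes except their distance.
To our knowledge this theorem and the inequality \eqref{eq:intro} are new.

Several of the ideas we use come from these and other works.
Making one graph expand well relative to the degree of the other is an idea of \cite{LH}, in the lossless setting.
Applying a parity check of one code to columns that belong to another, as in Lemma \ref{lem:local}, is the basic step of Dinur, Sudan and Wigderson \cite{DSW} (see also \cite{BV}).
Their theorem, that the product of an expander code with \emph{any} code of good distance is robust, suggested our approach.
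Our decoder is a sequential form of Z\'emor's \cite{Zem}, run in one of the two directions only.
Deriving testability from greedy correction of local views follows \cite{DELLM1}, and the quantity we decrease is analogous to the mismatch of \cite{LZ1}.

\section{Expanders}\label{sec:expanders}

Let $G$ be a finite group.
A multiset $A$ of elements of $G$ is \emph{symmetric} if it comes with an involution, written $a\mapsto a^{-1}$, that takes each member to a copy of its inverse.
Repeated elements are always treated as distinct indices.
Throughout, $\|\cdot\|$ is the Euclidean norm.

\begin{dfn}
Let $0<\lambda<1$.
A symmetric multiset $A$ is \emph{$\lambda$-expanding} if the operator taking $\psi\in\bR^G$ to $g\mapsto\frac1{|A|}\sum_{a\in A}\psi(ag)$ has norm at most $\lambda$ on the functions of sum zero.
\end{dfn}

Writing $ga$ in place of $ag$ gives the same notion, by the substitution $g\mapsto g^{-1}$.

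Fix symmetric multisets $A$ and $B$, of sizes $d=|A|$ and $r=|B|$, which are $\lambda_A$-expanding and $\lambda_B$-expanding respectively.
We work with a single graph, the bipartite left Cayley graph of $A$.

\begin{dfn}
Let $V=G\times\{0,1\}$ and $E=A\times G$.
The edge $(a,g)$ joins $(g,0)$ to $(ag,1)$ and has label $a$.
Each vertex $v$ lies on exactly one edge with label $a$, which we denote by $e(v,a)$.
\end{dfn}

The group acts on this graph from the right, by $(g,i)h=(gh,i)$ and $(a,g)h=(a,gh)$.
The action respects incidence and labels, that is, $e(vh,a)=e(v,a)h$.
Define two operators on $\bR^V$ by
\begin{equation}
T_A\psi(g,i)=\frac1d\sum_{a\in A}\psi(ag,1-i),\qquad T_B\psi(v)=\frac1r\sum_{b\in B}\psi(vb).
\end{equation}
Since $A$ is symmetric, $T_A\psi(v)$ is the average of $\psi$ over the other endpoints of the $d$ edges at $v$.
Expansion enters only through the following standard variant of the Alon--Chung lemma \cite{AC}.

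\begin{lem}\label{lem:small}
Let $\psi\in\bR^V$.
If $|\supp\psi|\leq\lambda_A^2|G|$, then $\|T_A\psi\|\leq2\lambda_A\|\psi\|$.
The same holds with $B$ in place of $A$.
\end{lem}

\begin{proof}
The operator $T_A$ swaps the two copies of $G$ and $T_B$ preserves them, so it is enough to treat a function $\psi$ on one copy.
Write $\psi=\psi_0+\psi_1$, with $\psi_0$ constant on that copy and $\psi_1$ of sum zero.
By Cauchy--Schwarz, $\|\psi_0\|\leq(|\supp\psi|/|G|)^{1/2}\|\psi\|\leq\lambda_A\|\psi\|$.
Hence $\|T_A\psi\|\leq\|\psi_0\|+\lambda_A\|\psi_1\|\leq2\lambda_A\|\psi\|$.
The argument for $B$ is identical.
\end{proof}

Any explicit family of bounded degree Cayley expanders would serve us.
For concreteness we take the $6$-regular graphs of Lubotzky, Phillips and Sarnak.

\begin{thm}[\cite{LPS}]\label{thm:LPS}
For each prime $\ell\equiv1\pmod{20}$, the group $PSL_2(\bF_\ell)$ has an explicit symmetric subset $S$ of size $6$ which is $\frac{\sqrt5}{3}$-expanding.
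\end{thm}

Let $S^k$ be the multiset of the $6^k$ words of length $k$ in $S$.
It is symmetric under formal inversion of words, and its averaging operator is the $k$-th power of that of $S$.
As $\sqrt5/3<3/4$, it is $(3/4)^k$-expanding.

\section{Codes}\label{sec:codes}

A \emph{word} is a matrix $f\in\bF_2^{B\times E}$, with rows indexed by $B$ and columns indexed by $E$.
Its length is $n=dr|G|$.
The \emph{local view} $f_v\in\bF_2^{B\times A}$ at a vertex $v$, and the \emph{twist} $f^*\in\bF_2^{B\times E}$, are defined by
\begin{equation}
f_v(b,a)=f(b,e(v,a)),\qquad f^*(b,e)=f(b^{-1},eb).
\end{equation}
Thus $f_v$ consists of the $d$ columns of $f$ that belong to the edges at $v$.
Twisting permutes the coordinates, and $f^{**}=f$.
We write $f^*_v$ for $(f^*)_v$.
Since $e(v,a)b=e(vb,a)$, twisting also permutes the rows of the local views:
\begin{equation}\label{eq:twist}
f^*_v(b,\cdot)=f_{vb}(b^{-1},\cdot).
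\end{equation}

\begin{dfn}\label{dfn:code}
Let $C_A\leq\bF_2^A$ and $C_B\leq\bF_2^B$ be non-zero codes, of normalized distances $\delta_A$ and $\delta_B$.
The code $C=C[G,A,B,C_A,C_B]$ consists of the words $f$ that satisfy the following \emph{constraints}:
\begin{itemize}
\item[(C1)] $f(\cdot,e)\in C_B$, for each $e\in E$;
\item[(C2)] $f^*(\cdot,e)\in C_B$, for each $e\in E$;
\item[(C3)] $f_v(b,\cdot)\in C_A$, for each $v\in V$ and $b\in B$.
\end{itemize}
There are $2(d+r)|G|$ constraints in all.
\end{dfn}

In the language of \cite{DELLM2}, the coordinate $(b,(a,g))$ is the square with corners $g,ag,agb,gb$, and the four constraints that involve it are its sides.
Rate and distance follow by the usual arguments of \cite{SS}.

\begin{pro}\label{pro:good}
We have $\rho(C)\geq2\rho(C_A)+2\rho(C_B)-3$.
If $2\lambda_A<\delta_A$, then $\delta(C)\geq\frac12\delta_A\delta_B\lambda_A^2$.
\end{pro}

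\begin{proof}
Each of (C1) and (C2) amounts to $(1-\rho(C_B))n$ linear equations, and (C3) amounts to $2(1-\rho(C_A))n$.
This gives the rate.

A non-zero codeword has at least $\delta_Br$ non-zero rows, by (C1).
View the support of one such row as a set of edges, and let $U$ be the set of their endpoints.
By (C3), each vertex of $U$ lies on at least $\delta_Ad$ of these edges, so $T_A1_U\geq\delta_A1_U$.
Lemma \ref{lem:small} then forces $|U|>\lambda_A^2|G|$.
Hence the row has weight at least $\frac12\delta_Ad\lambda_A^2|G|$.
\end{proof}

As base codes we may use shortened BCH codes.

\begin{pro}\label{pro:base}
For $0<\epsilon<1$ and $k\geq1$ there is an explicit code of length $6^k$, rate at least $1-\frac\epsilon4$ and normalized distance at least $\frac{\epsilon}{12k}$.
\end{pro}

\begin{proof}
Take distinct non-zero $\theta_1,\dots,\theta_{6^k}\in\bF_{2^{3k}}$ and put $s=\lfloor\epsilon6^k/(12k)\rfloor$.
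Consider the binary vectors $c$ with $\sum_ic_i\theta_i^j=0$ for $1\leq j\leq s$.
These are $3ks\leq\epsilon6^k/4$ linear equations over $\bF_2$.
By Vandermonde's determinant, a non-zero solution has weight at least $s+1$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We can now state Theorem \ref{thm:intro} in full.
A family is explicit if the parity checks of its members can be listed deterministically in time polynomial in the length.

\begin{thm}\label{thm:main}
For every $\epsilon>0$ there are $\delta_\epsilon,\kappa_\epsilon>0$, $q_\epsilon\in\bN$ and an explicit family of binary linear codes, of lengths tending to infinity, each of which has rate at least $1-\epsilon$, normalized distance at least $\delta_\epsilon$, and a $(q_\epsilon,\kappa_\epsilon)$-tester.
\end{thm}

The codes are those of Definition \ref{dfn:code}, with the obvious tester.

\begin{dfn}\label{dfn:tester}
Given a word $f$, the tester chooses one of the $2(d+r)|G|$ constraints uniformly at random, and rejects if $f$ violates it.
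\end{dfn}

\begin{thm}\label{thm:tester}
Put $\lambda=\min(\lambda_A,\lambda_B)$, and suppose that
\begin{equation}\label{eq:hyp}
\lambda_A\leq\frac{\delta_A}{10}\qquad\text{and}\qquad\lambda_B\leq\frac{\delta_B}{10d^2}.
\end{equation}
Then Definition \ref{dfn:tester} gives a $(q,\kappa)$-tester for $C$, with $q=\max(d,r)$ and $\kappa=\dfrac{\lambda^2}{20r^2(d+r)}$.
\end{thm}

For the proof, assume \eqref{eq:hyp}, fix a word $f$, and let $N$ be the number of constraints it violates.
We maintain two words $x\approx f$ and $y\approx f^*$, all of whose columns lie in $C_B$, and try to make each the twist of the other.

\begin{alg}\label{alg}
Write $\Delta=\wt(x-y^*)=\wt(y-x^*)$.
\begin{description}
\item[Start:] Obtain $x$ from $f$, and $y$ from $f^*$, by setting to zero every column that is not in $C_B$.
\item[Loop:] As long as $\Delta$ can be decreased by replacing one column of $x$ or of $y$ by another codeword of $C_B$, make such a replacement.
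\item[End:] Output $x$.
\end{description}
\end{alg}

From now on $x$ and $y$ denote the final words.

\begin{lem}\label{lem:alg}
Each column of $x$ is a nearest codeword of $C_B$ to the corresponding column of $y^*$, and likewise for $y$ and $x^*$.
Moreover,
\begin{equation}\label{eq:moved}
\wt(x-f)+\wt(y-f^*)\leq2r^2N.
\end{equation}
\end{lem}

\begin{proof}
The first claim is the halting condition.
The start step changes at most $N$ columns, hence at most $rN$ entries, and leaves $\Delta\leq rN$.
So the loop runs at most $rN$ times, changing at most $r$ entries each time.
\end{proof}

\begin{pro}\label{pro:success}
If $10r^2N\leq\lambda^2|G|$, then $x\in C$.
\end{pro}

The proposition rests on one lemma about a pair of matrices $X,Y\in\bF_2^{B\times A}$.
Call a row $b$ \emph{clean} if $X(b,\cdot)=Y(b,\cdot)\in C_A$, and \emph{faulty} otherwise.
Let $p(X,Y)$ be the fraction of faulty rows, and put
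\begin{equation}
\tau=\frac{\delta_B}{2d^2}.
\end{equation}

\begin{lem}\label{lem:local}
Suppose that, for each $a\in A$, the column $X(\cdot,a)$ is a nearest codeword of $C_B$ to $Y(\cdot,a)$, and let $w_a=\dist(X(\cdot,a),Y(\cdot,a))$.
Let $t$ be the fraction of rows of $Y$ that are not in $C_A$, and let $p=p(X,Y)$.
\begin{itemize}
\item[(i)] If $p<\delta_B$, then every row of $X$ is in $C_A$.
\item[(ii)] In all cases, $\displaystyle\min(p,\tau)\leq t+\frac2{\delta_A}\cdot\frac1d\sum_{a\in A}\min(w_a,\tau)$.
\end{itemize}
\end{lem}

We first show how the lemma is used.

\begin{proof}[Proof of Proposition \ref{pro:success}]
Define non-negative functions on $V$ by
\begin{equation}
\phi(v)=\min\big(p(x_v,y^*_v),\tau\big),\qquad\phi'(v)=\min\big(p(y_v,x^*_v),\tau\big),\qquad\psi=\phi+\phi'.
\end{equation}
By Lemma \ref{lem:alg}, all the pairs $(x_v,y^*_v)$ and $(y_v,x^*_v)$ satisfy the hypothesis of Lemma \ref{lem:local}.
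Fix $v$, and consider the two terms on the right of part (ii) for $(X,Y)=(x_v,y^*_v)$.

Suppose that row $b$ of $y^*_v$ is not in $C_A$.
By \eqref{eq:twist}, $y_{vb}$ has a row outside $C_A$, so part (i) gives $p(y_{vb},x^*_{vb})\geq\delta_B$, and $\phi'(vb)=\tau$.
Therefore $t\leq\tau^{-1}T_B\phi'(v)$.

Next, let $u$ be the other endpoint of $e(v,a)$.
A row in which $x$ and $y^*$ differ on this edge is faulty for $(x_u,y^*_u)$.
Therefore $\min(w_a,\tau)\leq\phi(u)$, and the average over $a$ is at most $T_A\phi(v)$.

Part (ii) now gives $\phi\leq\frac2{\delta_A}T_A\phi+\frac1\tau T_B\phi'$.
Exchanging $x$ and $y$ gives the same inequality with $\phi$ and $\phi'$ exchanged.
Adding the two, we get
\begin{equation}\label{eq:key}
0\leq\psi\leq\frac2{\delta_A}T_A\psi+\frac1\tau T_B\psi .
\end{equation}

The support of $\psi$ is small.
Indeed, if $\phi(v)\neq0$, then either $f_v$ has a row outside $C_A$, or one of $x_v,y^*_v$ differs from $f_v$.
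The former happens for at most $N$ vertices.
The latter happens for at most $4r^2N$ vertices, by \eqref{eq:moved}, since each coordinate lies in two local views.
The same count applies to $\phi'$ with $f^*$ in place of $f$, because by \eqref{eq:twist} these two words violate equally many constraints (C3).
Hence $|\supp\psi|\leq10r^2N\leq\lambda^2|G|$.

Taking norms in \eqref{eq:key}, and using Lemma \ref{lem:small} and \eqref{eq:hyp}, we obtain
\begin{equation}
\|\psi\|\leq\Big(\frac{4\lambda_A}{\delta_A}+\frac{4d^2\lambda_B}{\delta_B}\Big)\|\psi\|\leq\frac45\|\psi\|.
\end{equation}
So $\psi=0$, and all rows are clean at all vertices.
This means that $x=y^*$ and that $x$ satisfies (C3).
The columns of $x$ and of $x^*=y$ lie in $C_B$, so $x\in C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
(i) Let $h\in C_A^\perp$.
The vector $Xh$ is a sum of columns of $X$, so it lies in $C_B$.
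It vanishes on the clean rows, so its weight is less than $\delta_Br$.
Hence $Xh=0$ for every such $h$, which is the claim.

(ii) We may assume that the right-hand side is less than $\tau$.
Then $t<\tau$, and the set $J=\{a\in A: w_a\geq\tau\}$ has size $|J|<\delta_Ad/2$.

We first show that $p<\delta_B$.
Let $Z$ be the set of rows $b$ such that $Y(b,\cdot)\notin C_A$, or $X(b,a)\neq Y(b,a)$ for some $a\notin J$.
Then
\begin{equation}
\frac{|Z|}r\leq t+\sum_{a\notin J}w_a<2d\tau .
\end{equation}
Let $j\in J$.
Since $|J|<\delta_Ad$, deleting the coordinates in $J$ is an injective linear map on $C_A$.
So there is a set $I\subseteq A\setminus J$ with $c(j)=\sum_{a\in I}c(a)$ for all $c\in C_A$.
The codeword $\sum_{a\in I}X(\cdot,a)\in C_B$ therefore agrees with $Y(\cdot,j)$ outside $Z$.
As $X(\cdot,j)$ is a nearest codeword, $w_j\leq|Z|/r$.
Every faulty row either belongs to $Z$ or has a disagreement in a column of $J$, and so
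\begin{equation}
p\leq(1+|J|)\frac{|Z|}r<d\cdot2d\tau=\delta_B.
\end{equation}

By (i), all rows of $X$ are in $C_A$.
There are $(p-t)r$ faulty rows $b$ with $Y(b,\cdot)\in C_A$.
In each of them $X-Y$ is a non-zero codeword of $C_A$, which has at least $\delta_Ad-|J|\geq\delta_Ad/2$ non-zero entries outside $J$.
Counting these entries by columns and dividing by $r$ gives
\begin{equation}
(p-t)\frac{\delta_Ad}2\leq\sum_{a\notin J}w_a\leq\sum_{a\in A}\min(w_a,\tau),
\end{equation}
which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tester}]
The tester reads $d$ or $r$ bits, accepts all codewords, and rejects $f$ with probability $N/(2(d+r)|G|)$.
It therefore suffices to show that
\begin{equation}
\dist(f,C)\leq\frac{10r^2N}{\lambda^2|G|}.
\end{equation}
This is trivial if the right-hand side exceeds $1$.
Otherwise $x\in C$ by Proposition \ref{pro:success}, and \eqref{eq:moved} gives the stronger bound $\dist(f,C)\leq2r^2N/n$.
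\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\epsilon\leq\frac12$.
Let $k$, and then $m$, be the least positive integers with
\begin{equation}
(3/4)^k\leq\frac{\epsilon}{120k}\qquad\text{and}\qquad(3/4)^m\leq\frac{\epsilon}{120m\cdot6^{2k}}.
\end{equation}
Let $C_A$ and $C_B$ be the codes of Proposition \ref{pro:base}, of lengths $d=6^k$ and $r=6^m$.
For each of the infinitely many primes $\ell\equiv1\pmod{20}$, take $G=PSL_2(\bF_\ell)$, $A=S^k$ and $B=S^m$, with $S$ as in Theorem \ref{thm:LPS}.
Then \eqref{eq:hyp} holds with $\lambda_A=(3/4)^k$ and $\lambda_B=(3/4)^m$.

The codes $C[G,A,B,C_A,C_B]$ are explicit, and their lengths $dr|G|$ tend to infinity.
By Proposition \ref{pro:good} they have rate at least $1-\epsilon$ and normalized distance at least $\frac12\delta_A\delta_B\lambda_A^2$.
By Theorem \ref{thm:tester} they have $(q,\kappa)$-testers.
None of these parameters depends on $\ell$.
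\end{proof}

\begin{rem}
Both $k$ and $m$ are $O(\log(1/\epsilon))$, so $q_\epsilon$, $1/\delta_\epsilon$ and $1/\kappa_\epsilon$ are bounded by polynomials in $1/\epsilon$.
The exponents are large, and we have not tried to reduce them.
\end{rem}

\begin{rem}
As in \cite{DELLM2}, the correction procedure is also a linear-time decoder.
A replacement affects only boundedly many columns of the twisted word, so Algorithm \ref{alg} takes $O(n)$ steps if one keeps a list of the improvable columns.
If $f$ differs from $c\in C$ in $s$ places, then $N\leq4s$.
When $s/n$ is below a suitable constant, the output is thus a codeword differing from $c$ in at most $(8r^2+1)s<\delta(C)n$ places, and so it equals $c$.
\end{rem}

\section{Suggestions for further research}

The price of allowing arbitrary base codes is that $|B|$ is much larger than $|A|$.
We do not know whether this is necessary.

\begin{que}
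Do the codes of Definition \ref{dfn:code} remain locally testable, for all base codes, if $|A|=|B|$ and $\lambda_A,\lambda_B$ are only assumed small in terms of $\delta_A$ and $\delta_B$?
\end{que}

Robustness of the base codes also underlies the good quantum LDPC codes of \cite{PK,LZ1} and the good quantum locally testable codes of \cite{GJ}.

\begin{que}
Can unequal degrees, together with an inequality like \eqref{eq:key}, replace it in those constructions as well?
\end{que}

\end{document}
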